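\documentclass{article}
\usepackage{amsmath}

\begin{document}

\title{THE LEADING CHIRAL LOGARITHMS OF THE PION\\ ARE GOVERNED BY A SCALAR POLE}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The leading logarithms of two-flavor chiral perturbation theory in the chiral limit are studied at large loop order, and their asymptotic form is derived for $\pi\pi$ scattering and for the scalar and vector form factors. It is proved that the series in $x=s\ln(\mu^2/s)/(4\pi F)^2$ are governed by a pole in the isoscalar S-wave, at a point $x_0$ between $0.82$ and $0.91$, and by the logarithmic branch point which crossing produces at $-x_0$ in every partial wave. No expansion in the number of pions is used.
\end{abstract}

\section{Introduction}

In Holstein's lectures on effective interactions \cite{hol} the pion form factor is calculated to one loop and then carried to higher energy by summing a geometric series. This is the inverse amplitude method \cite{tru}. It respects unitarity, but the associated scattering amplitude violates crossing symmetry, and one would like to know what the higher loops really do. The purpose of this paper is to answer that question for the leading logarithms, the part of each loop order which is fixed by chiral symmetry alone.

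Much is already known about these terms. They follow from one-loop calculations \cite{bc}, and for massless pions they were obtained to several loops by dispersive methods \cite{bf}. Kivel, Polyakov and Vladimirov found a nonlinear recursion which generates them to any order \cite{kpv}. It was later derived from unitarity, analyticity and crossing \cite{kos}, applied to form factors and correlators \cite{kpvff,bkl,ana}, and recently extended to subleading logarithms \cite{ari}. The recursion has been solved for a large number $N$ of pions. In that limit the scalar form factor has a pole \cite{kpvff} and the vector form factor a logarithmic branch point \cite{bkl}. Two-dimensional analogs have also been solved \cite{quasi}. For the physical case $N=3$ in four dimensions, the published information known to us is numerical. The coefficients have been followed to 137 loops \cite{kos}, and a growth constant $1.149$ has been extracted \cite{per}.

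Here we derive the large-order behavior at $N=3$, with error terms. The recursion is our only input. The main step is a proof that one partial wave, the isoscalar S-wave, dominates all the others at every order. This reduces infinitely many coupled equations to one.

\section{What is a Leading Logarithm?}

\subsection{The Recursion}

Consider the massless SU(2) theory, with lowest order Lagrangian $\frac14F^2\,{\rm Tr}\,\partial_\mu U\partial^\mu U^\dagger$. At order $p^{2n}$ the $\pi\pi$ amplitude contains at most $n-1$ powers of $L=\ln(\mu^2/|s|)$, and the coefficient of the highest power does not involve the counterterms. Keeping only such terms, the amplitude of isospin $I$ is
\begin{equation}
T^I=\frac1{F^2}\sum_{n\ge1}\left(\frac{L}{(4\pi F)^2}\right)^{n-1}T^I_n,\qquad
T^I_n(s,t,u)=s^n\sum_{l\le n}(2l+1)\,\tau^I_{l,n}P_l(z).
\end{equation}
Here $s+t+u=0$, $z=(t-u)/s$, and $l+I$ is even. Each $T^I_n$ is a homogeneous polynomial of degree $n$, and the expansion parameter is $x=sL/(4\pi F)^2$. At tree level
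\begin{equation}
\tau^0_{0,1}=2,\qquad \tau^1_{1,1}=\tfrac13,\qquad \tau^2_{0,1}=-1 .
\end{equation}
The higher orders are given by Eq.~(12) of ref.~\cite{kos}, whose coefficients are $(2l+1)\tau^I_{l,n}$. In the manner of Chew and Mandelstam \cite{cm} we separate it into a direct and a crossed part. For $n\ge2$ it states that $T^I_n=X^I_n+Y^I_n$, where $X^I_n$ has the partial waves
\begin{equation}
X^I_{l,n}=\frac1{2(n-1)}\sum_{k=1}^{n-1}\tau^I_{l,k}\,\tau^I_{l,n-k}\label{eq:X}
\end{equation}
and
\begin{equation}
Y^I_n(s,t,u)=\sum_JC^{IJ}\left[X^J_n(t,s,u)+(-1)^IX^J_n(u,s,t)\right],\label{eq:Y}
\end{equation}
with the crossing matrix
\[
C=\begin{pmatrix}1/3&1&5/3\\1/3&1/2&-5/6\\1/3&-1/2&1/6\end{pmatrix}.
\]
Note that $X^I_{l,n}=0$ for $l>n/2$. The usual invariant amplitude $A=(T^0-T^2)/3$ then has the coefficients
\begin{equation}
A_n=\tfrac13(X^0_n-X^2_n)(s,t,u)+\tfrac12(X^1_n+X^2_n)(t,s,u)+\tfrac12(X^1_n+X^2_n)(u,s,t).\label{eq:A}
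\end{equation}
Partial waves are projected out by setting $s=1$, $t=-w$ and integrating against $P_l(1-2w)$ over $0\le w\le1$. Those of $t^n$ are
\begin{equation}
c_l(n)=\frac{(-1)^{n+l}\,(n!)^2}{(n-l)!\,(n+l+1)!}=\frac{(-1)^{n+l}}{n}+O(n^{-2}),
\end{equation}
where the last form holds at fixed $l$.

The scalar and vector form factors $F_{S,V}=\sum_nf^{S,V}_nx^n$, normalized to unity at $x=0$, follow from the Fermi--Watson theorem. At this accuracy ${\rm Im}\,F_{S,V}=(\pi/L)\,x\,dF_{S,V}/dx$, while the unitary partial wave is $(\pi/2L)\sum_n\tau^I_{l,n}x^n$. Hence \cite{kpvff,bkl}
\begin{equation}
F_S=\exp\sum_{n\ge1}\frac{\tau^0_{0,n}}{2n}x^n,\qquad
F_V=\exp\sum_{n\ge1}\frac{\tau^1_{1,n}}{2n}x^n .\label{eq:F}
\end{equation}

\subsection{A Simple Example}

It is instructive to begin by dropping $Y^I_n$. The partial waves then decouple, and Eq.~\ref{eq:X} is solved by $\tau^I_{l,n}=2(\tau^I_{l,1}/2)^n$. This gives
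\begin{equation}
F_S=\frac1{1-x},\qquad F_V=\frac1{1-x/6},\label{eq:iam}
\end{equation}
which is the leading-logarithm content of the inverse amplitude method. Now insert the solution $X^0_{0,n}=2$ once into Eq.~\ref{eq:Y}. Every partial wave acquires a term $\frac43c_l(n)$, which for the P-wave is soon far larger than $2\cdot6^{-n}$.

This suggests a picture, but does not establish it. The crossed terms are not small, since already $Y^0_{0,2}/X^0_{0,2}=7/18$. Moreover, the number of coupled waves grows with $n$, and the crossed Legendre polynomials are evaluated outside $[-1,1]$, where they are exponentially large in $l$.

\subsection{The Full Answer}

For complex $s,t,u$ define
\begin{equation}
Q=\tfrac12\left(|s|+|t|+|u|\right),
\end{equation}
which equals $s$ in the physical region. We shall prove that there is a number $x_0$, with
\begin{equation}
0.82\le x_0\le0.91,\label{eq:x0}
\end{equation}
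for which the following statements hold.

\begin{itemize}
\item[i)] For each fixed partial wave, as $n\to\infty$,
\begin{equation}
x_0^n\,\tau^I_{l,n}=2\,\delta_{I0}\delta_{l0}+\frac{4(-1)^{n+l}}{3n}+O\!\left(\frac{\ln n}{n^2}\right).\label{eq:res1}
\end{equation}

\item[ii)] Uniformly in complex $s,t,u$,
\begin{equation}
x_0^n\,A_n(s,t,u)=\tfrac23s^n+O(Q^n/n).\label{eq:res2}
\end{equation}
The remainder cannot be improved, since
\begin{equation}
x_0^n\,A_n(0,1,-1)=\frac{4\,[1+(-1)^n]}{9n}+O(n^{-3/2}\ln n).\label{eq:res2b}
\end{equation}

\item[iii)] There is a constant $Z>0$ such that
\begin{align}
x_0^nf^S_n&=Z+O\!\left(\frac{\ln n}{n^2}\right),\nonumber\\
x_0^nf^V_n&=\frac23F_V(-x_0)\,\frac{(-1)^{n+1}}{n^2}+O\!\left(\frac{\ln n}{n^3}\right),\label{eq:res3}
\end{align}
and $0<F_V(-x_0)<\infty$.

\item[iv)] For every $n\ge1$,
\begin{equation}
0<\tau^0_{0,n}\le\frac{2}{0.82^{\,n}},\qquad 0<f^S_n\le\frac1{0.82^{\,n}},\qquad |f^V_n|\le\frac{0.2}{0.82^{\,n}}.\label{eq:res4}
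\end{equation}
\end{itemize}

Equation \ref{eq:res1} implies that
\begin{equation}
\sum_n\tau^I_{l,n}x^n=\delta_{I0}\delta_{l0}\,\frac{2x}{x_0-x}-\frac43(-1)^l\ln\left(1+\frac x{x_0}\right)+\cdots,
\end{equation}
where the omitted function is continuous on the closed disc $|x|\le x_0$. This is the sense in which we speak of a pole and a branch point. The numerical growth constant of ref.~\cite{per} corresponds to $x_0=1/1.149=0.870$, inside our interval.

\section{Crossing and S-Wave Dominance}

\subsection{Measuring an Amplitude}

We first need a way to measure amplitudes which behaves well under both Eq.~\ref{eq:X} and Eq.~\ref{eq:Y}. The geometry is that of the Lehmann ellipse \cite{leh}.

Let $f$ be a homogeneous polynomial of degree $n$ with partial waves $f_l$. For $0<v\le1$ put
\[
\pi_l=P_l(2/v-1)=v^{-l}\sum_{j=0}^l\binom lj^2(1-v)^j,
\]
and define
\begin{align}
|f|_v&=v^n\sum_l(2l+1)|f_l|\,\pi_l, & [f]&=\sup_v\,v^{1-n/2}|f|_v,\nonumber\\
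\|f\|_v^2&=v^{2n}\sum_l(2l+1)|f_l|^2\pi_l, & \|f\|&=\sup_v\,v^{(1-n)/2}\|f\|_v .
\end{align}

\medskip\noindent{\bf Pointwise Bound}\medskip

The point $z$ lies on the ellipse with foci $\pm1$ and semi-major axis $(|t|+|u|)/|s|=2Q/|s|-1$. Since $P_l(\cos\vartheta)$ is a cosine polynomial with nonnegative coefficients, $|P_l(z)|\le\pi_l$ with $v=|s|/Q$. Therefore
\begin{equation}
|f(s,t,u)|\le Q^n|f|_v\le[f]\,|s|^{n/2-1}Q^{n/2+1}.\label{eq:point}
\end{equation}

\medskip\noindent{\bf Direct Channel}\medskip

Let $f\circ g$ have the partial waves $f_lg_l$ and degree equal to the sum of the degrees of $f$ and $g$. The Schwarz inequality gives
\begin{equation}
[f\circ g]\le\|f\|\,\|g\|.\label{eq:prod}
\end{equation}
Suppose next that $f$ contains only waves with $l\ge l_0\ge1$. For these $\pi_l\ge\pi_1\ge1/v$, so that $\|f\|_v^2\le v|f|_v^2/(2l_0+1)$ and
\begin{equation}
\|f\|\le[f]/\sqrt{2l_0+1}.\label{eq:direct}
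\end{equation}

\medskip\noindent{\bf Crossed Channel}\medskip

Let $n\ge4$ and $f^\times=f(t,s,u)\pm f(u,s,t)$. We claim that
\begin{equation}
\|t^n\pm u^n\|\le\omega(n),\qquad \|f^\times\|\le\omega(n/2-1)\,[f],\qquad |f^\times_l|\le\frac4n[f],\label{eq:cross}
\end{equation}
where
\begin{equation}
\omega(m)^2=\int_0^1\left(w^m+(1-w)^m\right)^2dw=\frac2{2m+1}+\frac{2\,\Gamma(m+1)^2}{\Gamma(2m+2)}
\end{equation}
decreases with $m$. The last inequality in Eq.~\ref{eq:cross} follows by integrating Eq.~\ref{eq:point} over the physical region.

For the other two, introduce the complex vector $\vec p=(v^{-1/2},\,i\sqrt{1/v-1},\,0)$, which satisfies $\vec p\cdot\vec p=1$ and $\vec p\cdot\vec p^{\,*}=2/v-1$. The addition theorem is a polynomial identity and so holds for complex unit vectors:
\[
\int\frac{d\hat e}{4\pi}\,P_l(\vec p\cdot\hat e)\,P_{l'}(\vec p^{\,*}\cdot\hat e)=\frac{\delta_{ll'}\,\pi_l}{2l+1}.
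\]
Thus the square of the norm $\|\cdot\|_v$ of a polynomial is the average of its squared modulus over the points $s=v$, $z=\vec p\cdot\hat e$, with $\hat e$ a real unit vector. Using $e_2^2\le1-e_1^2$ we find
\[
|1\mp z|^2=(1\mp v^{-1/2}e_1)^2+(1/v-1)e_2^2\le(v^{-1/2}\mp e_1)^2 .
\]
With $w=\frac12(1-\sqrt v\,e_1)$ this means that
\[
|t|\le\sqrt v\,w,\qquad |u|\le\sqrt v\,(1-w),\qquad Q\le\sqrt v .
\]
Hence $|t^n\pm u^n|\le v^{n/2}(w^n+(1-w)^n)$, and by Eq.~\ref{eq:point}
\[
|f^\times|\le[f]\,v^{n/2}\left(w^{n/2-1}+(1-w)^{n/2-1}\right).
\]
The variable $w$ is uniformly distributed on a subinterval of $[0,1]$ centered at $\frac12$. For $m\ge1$ the function $(w^m+(1-w)^m)^2$ is convex, so its average over this subinterval is at most $\omega(m)^2$. This proves Eq.~\ref{eq:cross}.

\subsection{The First Six Orders}

The low orders are obtained from Eq.~\ref{eq:X} together with the explicit form of Eq.~\ref{eq:Y},
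\begin{equation}
Y^I_{l,n}=2\sum_{J,j}C^{IJ}(2j+1)X^J_{j,n}\sum_{i=0}^j\binom ji\binom{j+i}i\,c_l(n-i),
\end{equation}
where $c_l(m)=0$ for $l>m$. They are rational numbers, and are given to five decimals in Table 1. As a check, the row $(0,0)$ reproduces the six-loop scalar form factor of ref.~\cite{kpvff}. The row $(1,1)$ reproduces the five-loop vector form factor of ref.~\cite{bkl}, where a sign error in the vector case of ref.~\cite{kpvff} was corrected.

\begin{table}[ht]
\begin{center}
\begin{tabular}{crrrrrr}\hline\hline
$(I,l)$&$n=1$&2&3&4&5&6\\ \hline
(0,0)&2&2.77778&2.77778&3.83477&3.70855&5.00959\\
(0,2)&&0.11111&0&0.21008&$-0.05022$&0.26564\\
(0,4)&&&&0.00658&$-0.00324$&0.02922\\
(0,6)&&&&&&0.00041\\
(1,1)&0.33333&0&0.41667&$-0.09270$&0.40735&$-0.16049$\\
(1,3)&&&0.01984&$-0.01715$&0.06835&$-0.04734$\\
(1,5)&&&&&0.00124&$-0.00230$\\
(2,0)&$-1$&1.11111&$-0.97222$&1.03039&$-0.91960$&0.98134\\
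(2,2)&&0.04444&$-0.08333$&0.13559&$-0.14180$&0.19477\\
(2,4)&&&&0.00339&$-0.00950$&0.02013\\
(2,6)&&&&&&0.00025\\ \hline
$\theta_n\le$&0.50&0.40&0.35&0.27&0.25&0.20\\
$\nu^0_n\le$&0&0.13&0&0.15&0.04&0.13\\
$\nu^1_n\le$&0.29&0&0.27&0.05&0.21&0.07\\
$\nu^2_n\le$&0&0.06&0.10&0.10&0.09&0.10\\ \hline\hline
\end{tabular}
\caption{The coefficients $\tau^I_{l,n}$ and the ratios of Eq.~\ref{eq:ratios}.}
\end{center}
\end{table}

From now on we abbreviate $\tau_n=\tau^0_{0,n}$ and $\xi_n=X^0_{0,n}$, and a hat denotes the part of an amplitude with $l\ge1$. We compare everything with the isoscalar S-wave by means of the ratios
\begin{equation}
\theta_n=\frac{(-1)^n\tau^2_{0,n}}{\tau_n},\qquad \nu^I_n=\frac{\|\hat T^I_n\|}{\tau_n}.\label{eq:ratios}
\end{equation}
These are insensitive to a rescaling of $x$, so the radius of convergence need not be known in advance.

To evaluate $\nu^I_n$, compare $v^{n+1}\pi_l$ term by term with the identity $v^{n+1-l}\sum_{j\ge0}\binom{n-l+j}j(1-v)^j=1$. This gives
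\begin{equation}
\|f\|^2\le\sum_l(2l+1)M_{n,l}|f_l|^2,\qquad M_{n,l}=\max_j\binom lj^2\bigg/\binom{n-l+j}j .
\end{equation}
For $n=l=2$ we use instead $M_{2,2}=2$, which is allowed because $v^3\pi_2=v(6-6v+v^2)\le4\sqrt2-4$. The resulting bounds are the last rows of Table 1.

\subsection{All Orders}

We now show by induction that for every $n\ge7$
\begin{equation}
\tau_n>0,\quad 0\le\theta_n\le0.36,\quad \nu^0_n\le0.40,\quad \nu^1_n\le0.33,\quad \nu^2_n\le0.22 .\label{eq:ind}
\end{equation}
Suppose that this is known below order $n$, with Table 1 covering the orders up to six. Let $\langle\cdots\rangle$ be the average over $k=1,\dots,n-1$ with the positive weights $\tau_k\tau_{n-k}$, and define
\[
b=\langle\theta_k\theta_{n-k}\rangle\ge0,\qquad h_I=\langle\nu^I_k\nu^I_{n-k}\rangle,\qquad \bar h_I=\sum_J|C^{IJ}|\,h_J .
\]
Equations \ref{eq:X} and \ref{eq:prod} give
\begin{equation}
\xi_n>0,\qquad X^2_{0,n}=(-1)^nb\,\xi_n,\qquad [\hat X^I_n]\le h_I\,\xi_n .\label{eq:dom}
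\end{equation}
In Eq.~\ref{eq:Y} the two S-waves contribute
\[
\left(\tfrac13+(-1)^nC^{I2}b\right)\xi_n\left(t^n+(-1)^Iu^n\right),
\]
and the rest is bounded by Eq.~\ref{eq:cross}. For every partial wave we therefore have
\begin{equation}
\left|\frac{Y^I_{l,n}}{\xi_n}-2c_l(n)\left(\tfrac13+(-1)^nC^{I2}b\right)\right|\le\frac{4\bar h_I}n .\label{eq:Yl}
\end{equation}
For the S-waves this reads
\begin{align}
\left|\frac{\tau_n}{\xi_n}-1-\frac{2(-1)^n+10b}{3(n+1)}\right|&\le\frac{4\bar h_0}n,\label{eq:S0}\\
\left|\frac{(-1)^n\tau^2_{0,n}}{\xi_n}-b-\frac{2+(-1)^nb}{3(n+1)}\right|&\le\frac{4\bar h_2}n .\label{eq:S2}
\end{align}
Since $b\ge0$, it follows that
\[
\frac{\tau_n}{\xi_n}\ge\gamma\equiv1-\frac2{3(n+1)}-\frac{4\bar h_0}n .
\]
Removing an S-wave can only decrease $\|\cdot\|$. Provided $\gamma>0$, Eqs.~\ref{eq:direct}, \ref{eq:cross} and \ref{eq:S2} thus yield
\begin{align}
\gamma\,\theta_n&\le b+\frac{2+b}{3(n+1)}+\frac{4\bar h_2}n,\nonumber\\
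\gamma\,\nu^I_n&\le\frac{h_I}{\sqrt{2l_I+1}}+\left(\tfrac13+|C^{I2}|b\right)\omega(n)+\bar h_I\,\omega(n/2-1),\label{eq:step}
\end{align}
with $l_0=l_2=2$ and $l_1=1$.

We bound each average by its largest term and distinguish three ranges. For $n=7$ both factors come from Table 1, and for $8\le n\le13$ at least one does. For $n\ge14$ no such restriction is used. Within a range the bounds in Eq.~\ref{eq:step} improve with $n$, so it suffices to evaluate them at the smallest $n$. The results are shown in Table 2.

\begin{table}[ht]
\begin{center}
\small
\begin{tabular}{lccc}\hline\hline
&$n=7$&$8\le n\le13$&$n\ge14$\\ \hline
$b$&0.10&0.18&0.18\\
$h_0,h_1,h_2$&0.010, 0.021, 0.010&0.060, 0.096, 0.022&0.160, 0.109, 0.049\\
$\bar h_0,\bar h_1,\bar h_2$&0.041, 0.023, 0.016&0.153, 0.087, 0.072&0.244, 0.149, 0.116\\
$\omega(n),\omega(n/2-1)$&0.366, 0.604&0.344, 0.548&0.263, 0.393\\
$\gamma$&0.893&0.849&0.885\\ \hline
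$\theta_n$&0.23&0.35&0.30\\
$\nu^0_n,\nu^1_n,\nu^2_n$&0.24, 0.21, 0.16&0.39, 0.32, 0.21&0.38, 0.29, 0.19\\ \hline\hline
\end{tabular}
\caption{The induction step. The entries for $\gamma$ are lower bounds, and all others are upper bounds.}
\end{center}
\end{table}

In all three ranges $\gamma>0$ and the upper bounds of Eq.~\ref{eq:ind} are recovered. Also $\bar h_2<7/48\le n/[6(n+1)]$, so Eq.~\ref{eq:S2} gives $\theta_n\ge0$. The induction is complete.

The isoscalar S-wave consequently obeys a single equation,
\begin{equation}
\tau_n=\frac{1+\eta_n}{2(n-1)}\sum_{k=1}^{n-1}\tau_k\tau_{n-k},\label{eq:one}
\end{equation}
in which all the other channels enter only through $\eta_n$. By Eq.~\ref{eq:S0} and Table 2,
\begin{equation}
-1.28\le n\eta_n\le1.88\quad(7\le n\le13),\qquad -1.65\le n\eta_n\le2.25\quad(n\ge14).\label{eq:eta}
\end{equation}

\subsection{The Radius}

Define $x_0$ as the radius of convergence of $\sum\tau_nx^n$. For a trial value $g$, set $\epsilon_k=g^k\tau_k-2$ for $k\le6$ and $\epsilon_k=0$ otherwise. Then for $n\ge7$
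\[
\frac1{2(n-1)}\sum_{k=1}^{n-1}(2+\epsilon_k)(2+\epsilon_{n-k})=2\left(1+\frac{d_n}{n-1}\right),
\]
where
\[
d_n=\sum_k\epsilon_k+\frac14\sum_k\epsilon_k\epsilon_{n-k}.
\]
The last sum is at most $\sum\epsilon_k^2$ in modulus, and it vanishes for $n\ge13$.

At $g=0.82$ all six $\epsilon_k$ are negative, with $\sum\epsilon_k=-2.329\ldots$ and $\sum\epsilon_k^2<1.06$. Thus $d_n<-2.06$ always, and $d_n<-2.32$ for $n\ge13$. By Eq.~\ref{eq:eta} we have $(1+\eta_n)(1+d_n/(n-1))\le1$. Induction on Eq.~\ref{eq:one} gives $g^n\tau_n\le2$ for all $n$.

At $g=0.91$ we find $\sum\epsilon_k>2.00$ and $\sum\epsilon_k^2<1.35$. Thus $d_n>1.66$ always, and $d_n>2.00$ for $n\ge13$. The inequality $(1-\lambda/n)(1+d_n/(n-1))\ge1$ requires $d_n\ge\lambda(n-1)/(n-\lambda)$. The right side is below $1.35$ for $\lambda=1.28$, $n\ge7$, and below $1.74$ for $\lambda=1.65$, $n\ge14$. Hence $g^n\tau_n\ge2$ for all $n\ge7$. This proves Eq.~\ref{eq:x0}.

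Statement iv) also follows. We have $0<\tau_n\le2(0.82)^{-n}$ and $\sqrt3\,|\tau^1_{1,n}|\le0.33\,\tau_n$. By Eq.~\ref{eq:F}, $F_S$ and $F_V$ are then majorized term by term by $(1-x/0.82)^{-1}$ and $(1-x/0.82)^{-1/5}$, and the coefficients of $F_S$ are positive.

\section{The Pole}

We now find the nature of the singularity, using only the positivity of $\tau_n$ and the estimate $\eta_n=O(1/n)$. Below, $K$ denotes a positive constant which may change from line to line. Put
\[
y=x/x_0,\qquad a_n=x_0^n\tau_n,\qquad \Phi(y)=\sum_na_ny^n .
\]
Equation \ref{eq:one} can be written
\begin{equation}
y\Phi'=\tfrac12\Phi^2+B,\qquad B=\sum_n\beta_na_ny^n,\label{eq:ric}
\end{equation}
where $\beta_1=1$ and $\beta_n=1+(n-1)\eta_n/(1+\eta_n)$ is bounded.

\medskip\noindent{\bf The Real Axis}\medskip

First, $\Phi(r)\to\infty$ as $r\to1$. To see this let $\phi=\Phi/y$. By Eq.~\ref{eq:one}, $\phi'$ is majorized term by term by $K\phi^2$, and so the $j$th derivative is majorized by $j!\,K^j\phi^{j+1}$. If $\phi(1)$ were finite, the Taylor series about any $r<1$ would converge out to a distance $1/(K\phi(1))$. All terms being positive, $\sum a_ny^n$ would then converge beyond $y=1$, contrary to the definition of $x_0$.

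Next, Eq.~\ref{eq:ric} gives $r(1/\Phi)'=-\frac12+O(1/\Phi)$. Integrating from $r$ to $1$, we obtain first $1/\Phi=O(1-r)$ and then
\begin{equation}
\Phi(r)=\frac2{1-r}+O(1).\label{eq:real}
\end{equation}

\medskip\noindent{\bf The Inverse Form Factor}\medskip

To leave the real axis we use $D=1/F_S$, regarded as a function of $y$. By Eq.~\ref{eq:F} it satisfies $\Phi=-2yD'/D$, and Eq.~\ref{eq:ric} becomes the {\it linear} equation
\begin{equation}
D''=VD,\qquad V=\frac{\Phi-B}{2y^2},\qquad |V|\le\frac K{1-|y|}.\label{eq:lin}
\end{equation}
The function $V$ is regular at the origin because $\beta_1=1$, and the bound comes from Eq.~\ref{eq:real}. Along any ray
\[
D(y)=1+D'(0)\,y+\int_0^y(y-y')V(y')D(y')\,dy' .
\]
The kernel is bounded, so by Gronwall's inequality $D$ is bounded in the unit disc. Consequently
\begin{equation}
|D'|\le K\ell,\qquad \ell\equiv1+\ln\frac1{1-|y|},\label{eq:Dp}
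\end{equation}
and $D$ extends continuously to the closed disc. On the real axis Eq.~\ref{eq:real} gives
\begin{equation}
D(r)=\kappa(1-r)+O((1-r)^2),\qquad D'(r)=-\kappa+O(1-r),\label{eq:Dr}
\end{equation}
with $\kappa>0$.

Now let $y$ lie in the disc with $\delta=|1-y|$ small, and write $\ell_\delta=1+\ln(1/\delta)\le\ell$. Join $1-\delta$ to $y$ by an arc of the circle $|y'|=1-\delta$, followed by an outward radial segment. This path has length $O(\delta)$, and Eqs.~\ref{eq:Dp} and \ref{eq:Dr} give $|D|\le K\delta\ell_\delta$ on it. Integrating Eq.~\ref{eq:lin} along the path,
\[
|D'(y')+\kappa|\le K\delta\,\ell_\delta\left(1+\ln\frac\delta{1-|y'|}\right).
\]
The logarithm is integrable, so a second integration is possible. We obtain
\[
|D'(y)+\kappa|\le K\delta\,\ell^2,\qquad |D(y)-\kappa(1-y)|\le K\delta^2\ell_\delta .
\]
In a neighborhood of $y=1$, therefore, $|D|\ge\kappa\delta/2$ and
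\begin{equation}
R(y)\equiv\Phi-\frac{2y}{1-y}=-2y\,\frac{(1-y)D'+D}{(1-y)D}=O(\ell^2).\label{eq:R}
\end{equation}

\medskip\noindent{\bf No Second Pole}\medskip

We must still exclude other zeros of $D$ on the unit circle. Fix $0<\varphi<2\pi$, and let $W(r)=\Phi(re^{i\varphi})$ and $\psi=\arg W$. Consider
\[
\Delta(r)=\Phi(r)-|W(r)|=\sum_na_nr^n\left[1-\cos(n\varphi-\psi)\right].
\]
Every term is nonnegative, and $\Delta>0$ because $a_1$ and $a_2$ are both positive. Away from the isolated zeros of $W$ we have $|W|'={\rm Re}(e^{-i\psi}W')$, so Eq.~\ref{eq:ric} gives
\begin{align*}
r\Delta'&=\tfrac12\left(\Phi^2-{\rm Re}\,e^{-i\psi}W^2\right)+\sum_n\beta_na_nr^n\left[1-\cos(n\varphi-\psi)\right]\\
&\ge\tfrac12(\Phi+|W|)\Delta-K\Delta .
\end{align*}
Since also $r\Phi'\le\frac12\Phi^2+K\Phi$, we find
\[
r\frac d{dr}\ln\frac\Delta\Phi\ge\tfrac12|W|-2K .
\]
But $\Delta/\Phi\le1$, and so $\int_{1/2}^1|W|\,dr/r$ is finite. As $|\ln D(re^{i\varphi})|\le\frac12\int_0^r|W|\,dr'/r'$, it follows that $D(e^{i\varphi})\ne0$.

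By continuity $|D|$ is bounded below outside any neighborhood of $y=1$. In that region $\Phi=O(\ell)$ by Eq.~\ref{eq:Dp}. Equation \ref{eq:R} therefore holds in the entire disc.

\medskip\noindent{\bf The Coefficients}\medskip

Finally write
\[
\Phi^2=\frac{4y^2}{(1-y)^2}+\frac{4yR}{1-y}+R^2,
\]
and apply Cauchy's formula on the circle $|y|=1-1/n$. The three terms contribute $4(n-1)$, $O(\ln^3n)$ and $O(\ln^4n)$ to the coefficient of $y^n$. Equation \ref{eq:one} then yields
\begin{equation}
a_n=2+O\!\left(\frac{\ln^4n}n\right).\label{eq:first}
\end{equation}

\section{On to the Other Channels}

\subsection{Partial Waves}

By Eq.~\ref{eq:first} the $a_n$ lie between two positive constants, so each normalized weight in $\langle\cdots\rangle$ is at most $K/n$. Let $m_n\le\frac12$ be the largest of $\theta_n,\nu^0_n,\nu^1_n,\nu^2_n$. Since $\omega(n)=O(n^{-1/2})$, Eq.~\ref{eq:step} gives
\[
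m_n\le\langle m_km_{n-k}\rangle+Kn^{-1/2}.
\]
The upper limit $m$ of this sequence thus obeys $m\le m^2$, and must vanish. Furthermore
\[
\sqrt n\,m_n\le K+\Big(\frac Kn\sum_{k\le n/2}m_k\Big)\max_{k<n}\sqrt k\,m_k .
\]
The factor in parentheses tends to zero, so $m_n=O(n^{-1/2})$. It follows that
\begin{equation}
b=O(1/n),\qquad h_I=O(1/n),\label{eq:small}
\end{equation}
and Eq.~\ref{eq:Yl} becomes
\begin{equation}
x_0^nY^I_{l,n}=\tfrac23\,c_l(n)\,x_0^n\xi_n+O(n^{-2}).\label{eq:Yas}
\end{equation}
For a fixed wave other than the isoscalar S-wave, Eqs.~\ref{eq:dom}, \ref{eq:small} and \ref{eq:Yas} give $x_0^n\tau^I_{l,n}=O(1/n)$. Substituting this into Eq.~\ref{eq:X}, we obtain
\begin{equation}
x_0^nX^I_{l,n}=O\!\left(\frac{\ln n}{n^2}\right),\qquad (I,l)\ne(0,0).\label{eq:Xas}
\end{equation}

It remains to sharpen Eq.~\ref{eq:first}. Let $\varepsilon_n=a_n-2$ and $S_n=\sum_{k\le n}\varepsilon_k$. Equation \ref{eq:X} reads
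\[
x_0^n\xi_n=2+\frac{2S_{n-1}}{n-1}+q_n,\qquad q_n=\frac1{2(n-1)}\sum_{k=1}^{n-1}\varepsilon_k\varepsilon_{n-k}.
\]
With $p_n=q_n+x_0^nY^0_{0,n}$, the recursion for $\tau_n$ is equivalent to
\[
\frac{S_n}{n(n+1)}-\frac{S_{n-1}}{(n-1)n}=\frac{p_n}{n(n+1)}.
\]
Since $S_n=o(n^2)$, its solution is
\[
S_n=-n(n+1)\sum_{k>n}\frac{p_k}{k(k+1)} .
\]
Suppose that $\varepsilon_n=O(\ln^jn/n)$. Then $x_0^n\xi_n-2$ is of the same order and $q_n=O(\ln^{2j+1}n/n^2)$, so by Eq.~\ref{eq:Yas}
\[
p_n=\frac{4(-1)^n}{3n}+O\!\left(\frac{\ln^{2j+1}n}{n^2}\right).
\]
The alternating term contributes only $O(1/n)$ to $S_n$. Hence $S_n=O(\ln^{2j+1}n/n)$ and $x_0^n\xi_n=2+O(\ln^{2j+1}n/n^2)$. Applied with $j=4$, this argument shows that $\varepsilon_n=O(1/n)$. Applied again with $j=0$, it gives
\begin{equation}
x_0^n\xi_n=2+O\!\left(\frac{\ln n}{n^2}\right).\label{eq:xi}
\end{equation}
Equations \ref{eq:Yas}, \ref{eq:Xas} and \ref{eq:xi} together prove statement i).

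\subsection{The Scattering Amplitude}

By Eqs.~\ref{eq:point}, \ref{eq:dom} and \ref{eq:small}, each of $x_0^n\hat X^I_n$ is $O(Q^n/n)$, for any order of its arguments. Inserting this and the S-wave estimates into Eq.~\ref{eq:A}, we obtain Eq.~\ref{eq:res2}. In the physical region the series thus converges for $|x|<x_0$ and diverges for $|x|\ge x_0$, at every angle.

To prove Eq.~\ref{eq:res2b}, set $s=1$, $t=-w$, and use the ordinary $L^2$ norm on $0\le w\le1$, which is $\|\cdot\|_v$ at $v=1$. Equations \ref{eq:direct}, \ref{eq:cross}, \ref{eq:small} and \ref{eq:xi} show that
\[
x_0^k\hat T^I_k=\tfrac23\left(t^k+(-1)^Iu^k\right)+r_k .
\]
Here the first term has norm $O(k^{-1/2})$. The remainder $r_k$, which includes the subtracted S-wave, has norm $O(1/k)$. By orthogonality of the Legendre polynomials,
\[
\hat X^I_n(1,0,-1)=\frac1{2(n-1)}\sum_{k=1}^{n-1}\int_0^1\hat T^I_k\,\hat T^I_{n-k}\,dw .
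\]
For each $k$, the products $t^kt^{n-k}$ and $u^ku^{n-k}$ both integrate to $(-1)^n/(n+1)$. The mixed products sum over $k$ to $O(n^{-2})$, and the terms containing a remainder sum to $O(n^{-1/2}\ln n)$. Therefore
\[
x_0^n\hat X^I_n(1,0,-1)=\frac{4(-1)^n}{9n}+O(n^{-3/2}\ln n).
\]
The first term of Eq.~\ref{eq:A} vanishes at $s=0$, and there the third is $(-1)^n$ times the second. Together with Eq.~\ref{eq:Xas} this gives Eq.~\ref{eq:res2b}, and completes statement ii).

Up to a function continuous on the closed disc, $\sum_nA_n(0,1,-1)x^n$ is thus $-\frac49\ln(1-x^2/x_0^2)$. In contrast to the ``quasi-renormalizable'' examples of ref.~\cite{quasi}, the summed pion amplitude is {\it not} meromorphic.

\subsection{Form Factors}

Both form factors are covered by one elementary observation. Let $G(y)=\sum G_ny^n=\exp\sum_{n\ge1}g_ny^n$, where
\[
ng_n=\frac{\alpha(-1)^n}n+O\!\left(\frac{\ln n}{n^2}\right).
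\]
Sequences of order $n^{-2}$ form a Banach algebra under convolution, so $G_n=O(n^{-2})$. Now use the identity
\[
nG_n=\sum_{j<n}G_j\,(n-j)g_{n-j}.
\]
The terms with $j>n/2$ sum to $O(\ln n/n^2)$. In the remaining terms
\[
(n-j)g_{n-j}=\frac{\alpha(-1)^{n-j}}{n}+O\!\left(\frac{j+\ln n}{n^2}\right).
\]
Hence
\begin{equation}
G_n=\alpha\,G(-1)\frac{(-1)^n}{n^2}+O\!\left(\frac{\ln n}{n^3}\right).\label{eq:G}
\end{equation}

For $G=F_V$, Eqs.~\ref{eq:F} and \ref{eq:res1} give $\alpha=-\frac23$. This is the second line of Eq.~\ref{eq:res3}. The value $F_V(-x_0)$ is finite and positive because it is the exponential of a convergent real series.

For $G=(1-y)F_S$ they give $\alpha=\frac23$. Then
\[
x_0^nf^S_n=\sum_{j\le n}G_j=G(1)+O(\ln n/n^2),
\]
which is the first line, with $Z=G(1)>0$. This proves statement iii).

\subsection{The Inverse Amplitude Method}

We can now assess the geometric series of Eq.~\ref{eq:iam}. In the scalar channel it has the right form. The exact answer also has a pole, and the S-wave strength $x_0^n\tau_n\to2$ is the same as in the simple example. Crossing moves the pole from $1$ to $x_0$ and adds the branch point at $-x_0$.

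The method is moreover systematic in this channel. Applying Eq.~\ref{eq:G} to the reciprocal of $(1-y)F_S$, we see that the series for $1/F_S$ converges absolutely for $|x|\le x_0$, and that its only zero there is $x_0$. Inverting its successive truncations therefore gives approximants which converge to $F_S$ on the whole closed disc, apart from the pole itself. For illustration, the truncations at one, five and six loops vanish at $x=1$, $0.88$ and $0.86$.

In the vector channel the geometric series misses the dominant effect. It predicts $f^V_n=6^{-n}$, whereas the true coefficients eventually alternate in sign and grow as $x_0^{-n}/n^2$. The nearest singularity is the left-hand one produced by scalar exchange, and $F_V$ has neither a pole nor a zero for $|x|\le x_0$.

\section{Closing Comments}

We have determined the large-order behavior of the leading chiral logarithms of physical two-flavor pions in the chiral limit, with crossing symmetry kept exactly. One number, $x_0$, fixes the radius of convergence of every partial wave and of both form factors. The pole which controls them all has the quantum numbers of the $f_0(500)$.

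The limits of the result should be kept in mind. It concerns the leading logarithms only, and does not assert that the complete chiral series converges. Nor does it predict a resonance mass, since at resonance energies the logarithm is not large and the counterterms matter. Several problems remain:

\begin{itemize}
\item[i)] continuing the amplitudes beyond $|x|=x_0$ and locating their further singularities;
\item[ii)] finding how subleading logarithms and quark masses displace the pole;
\item[iii)] carrying out the dominance argument for three flavors.
\end{itemize}

\end{document}
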